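\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\no}{\noindent}
\newcommand{\BBox}{\hfill$\blacksquare$\medskip}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\capa}{cap}

\begin{document}

\title{Sharp estimates for the gaps of periodic Jacobi matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a $q$-periodic Jacobi matrix whose spectrum has diameter $2c$ and whose off-diagonal entries have geometric mean $A$. For all $q$, $c$ and $A$ we find the exact range of the total width of the spectral gaps. The maximum is $2c\sqrt{1-(2A/c)^q}$. The minimum is attained only when the discriminant is a Zolotarev polynomial. The same discriminant minimises the total angular width of the gaps and maximises the Lyapunov exponent, which gives the optimal form of two estimates of Korotyaev and Krasovsky. Their upper bound for the sum of the squared angular widths is replaced by one that is optimal for every even $q$.
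\end{abstract}

\section{Introduction}

This paper deals with extremal problems for the spectrum of the operator
\begin{equation}
(H\psi)_n=a_{n-1}\psi_{n-1}+b_n\psi_n+a_n\psi_{n+1}
\end{equation}
on $\ell^2(\mathbb Z)$, where $a_n>0$ and $b_n\in\R$ have period $q\ge2$. We do not require $q$ to be the smallest period. The spectrum consists of bands $\sigma_1,\dots,\sigma_q$, numbered from left to right. Between them lie the gaps $\gamma_n=(\lambda_n^-,\lambda_n^+)$, $n=1,\dots,q-1$, some of which may be empty (closed). We take $H$ to be \emph{normalised}, that is, shifted so that the convex hull of its spectrum is $[-c,c]$. Put
\[
A=(a_1\cdots a_q)^{1/q},\qquad Q_0=\ln\frac c{2A}.
\]
Unless both sequences are constant, $c>2A$ \cite{KK}, and we assume this throughout. Let $g_n\subset(0,\pi)$ be the $n$th gap in the angular variable $x$, where $\lambda=-c\cos x$. Let $h_+$ be the maximum of the Lyapunov exponent on $[-c,c]$.

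Korotyaev and Krasovsky \cite[Theorem 1.2]{KK} proved the following bounds in terms of $c$ and $A$:
\begin{equation}\label{old}
\sum|g_n|>\frac{\pi Q_0}{\ln(2c/A)},\qquad
\sum|g_n|^2<8Q_0,\qquad h_+<\ln\frac{2c}A .
\end{equation}
For the measure of the spectrum, which equals $2c-\sum|\gamma_n|$, one has \cite{DS,Last,KK}
\begin{equation}\label{oldm}
\frac{4A^q}{(2c)^{q-1}}\le\sum|\sigma_n|\le4A .
\end{equation}
Hatino\u{g}lu \cite{Ha} showed that the longest band alone satisfies the lower bound. Estimates which use other data, such as $\min a_n$ or the oscillation of the entries, can be found in \cite{Go,Ku}.

Since $A$ is the logarithmic capacity of the spectrum, general inequalities for capacity also apply. Theorems 1 and 3 of Dubinin and Karp \cite{DK}, which rest on results of Beurling and Haliste, give
\begin{equation}\label{oldc}
\sum|g_n|\ge2\arccos\sqrt{2A/c},\qquad
\sum|\gamma_n|\le2c\sqrt{1-(2A/c)^{2q-2}} .
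\end{equation}
(For the second one, use $\sum|\gamma_n|\le2c\sin(\frac12\sum|g_n|)$.) These inequalities ignore the fact that each band has equilibrium measure $1/q$. Here we solve the extremal problems within the class of periodic spectra.

One of the extremal spectra is described by Jacobi elliptic functions. Let $\kappa\in(0,1)$ be the modulus, with complete integrals $K$ and $K'$, for which
\begin{equation}\label{kappa}
\frac c{2A}=\prod_{j=1,3,5,\dots}
\left(1+\frac{\sin^2(\pi/q)}{\sinh^2(j\pi K'/K)}\right)^2 .
\end{equation}
It exists and is unique, because the product increases with $\kappa$ from $1$ to $\infty$. Set
\begin{equation}\label{Z}
\alpha=1-2\sn^2\frac Kq,\qquad
\beta=\frac{2\cn^2(K/q)}{\dn^2(K/q)}-1,\qquad
Z=[-1,\alpha]\cup[\beta,1].
\end{equation}
We shall see that $cZ$ is a $q$-periodic spectrum with the given $c$ and $A$, in which only the last gap is open. The corresponding discriminant is a Zolotarev polynomial.

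\begin{theo}\label{T1}
{\rm (Range of the total width of the gaps)}
Let $q\ge2$ and $c>2A>0$. For every normalised $H$ with these parameters,
\begin{equation}\label{main}
c(\beta-\alpha)\le\sum_{n=1}^{q-1}|\gamma_n|\le2c\sqrt{1-(2A/c)^q}.
\end{equation}
Every number in this closed interval is the total width of the gaps of some such $H$. Equality on the left holds if and only if the spectrum is $cZ$ or $-cZ$. Equality on the right holds if and only if the discriminant is
\begin{equation}\label{Dstar}
D_*(\lambda)=2\,\frac{T_q(\lambda/c)-\delta^2T_{q-2}(\lambda/c)}{1-\delta^2},
\qquad\delta=\sqrt{1-(2A/c)^q},
\end{equation}
where $T_n$ are the Chebyshev polynomials of the first kind.
\end{theo}

\no{\bf Remarks:}
\begin{itemize}
\item The upper bound is attained for $b_n\equiv0$ and
\begin{equation}\label{Hstar}
(a_1,\dots,a_q)=\tfrac c2\bigl(\sqrt{1+\delta},\,1-\delta,\,\sqrt{1+\delta},\,1,\dots,1\bigr),\qquad q\ge3,
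\end{equation}
or $(a_1,a_2)=\frac c2(1+\delta,1-\delta)$ if $q=2$.
\item It replaces the exponent $2q-2$ in (\ref{oldc}) by $q$. It also gives $\sum|\sigma_n|>c(2A/c)^q$, which is $2^{2q-3}$ times the lower bound in (\ref{oldm}).
\item For fixed $q$ and $Q_0\to0$, the two sides of (\ref{main}) are asymptotic to $c\sin(\pi/q)\sqrt{8Q_0}$ and $2c\sqrt{qQ_0}$. The lower bound $2c-4A$ supplied by (\ref{oldm}) is only of order $cQ_0$.
\end{itemize}

The second theorem sharpens all three inequalities (\ref{old}). Let $h_Z$ be the maximum over $[\alpha,\beta]$ of the Green function of $\overline\C\setminus Z$ with pole at infinity.

\begin{theo}\label{T2}
{\rm (Angular widths and the Lyapunov exponent)}
Under the assumptions of Theorem~\ref{T1},
\begin{align}
\sum_{n=1}^{q-1}|g_n|&\ge\arccos\alpha-\arccos\beta,\label{g1}\\
\sum_{n=1}^{q-1}|g_n|^2&\le4\arccos^2(2A/c),\label{g2}\\
h_+&\le h_Z<2\arccosh\sqrt{c/2A}.\label{h}
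\end{align}
Equality in (\ref{g1}) holds if and only if the spectrum is $\pm cZ$, and then also $h_+=h_Z$. Equality in (\ref{g2}) holds if and only if the spectrum consists of two intervals of equal length. This is possible exactly when $q$ is even.
\end{theo}

\no{\bf Remarks:}
\begin{itemize}
\item For fixed $q$ and $Q_0\to0$, the bound (\ref{g1}) is asymptotic to $\sqrt{8Q_0}$. The corresponding bounds in (\ref{oldc}) and (\ref{old}) behave like $\sqrt{4Q_0}$ and $\pi Q_0/\ln4$.
\item The bound (\ref{g2}) is smaller than both $8Q_0$ and $\pi^2$. We do not find the exact maximum of $\sum|g_n|^2$ for odd $q$.
\item Theorem 1.2 of \cite{KK} also contains lower bounds which involve $h_+$. One can insert (\ref{h}) into them, but we do not claim that the results are optimal.
\end{itemize}

Section 2 collects the background and shows that no periodic spectrum has an outer band shorter than the last band of $cZ$. In Section 3 we prove the upper bound in (\ref{main}) by an algebraic argument. Section 4 studies how the capacity changes when gaps and bands are moved. The proofs of the theorems are completed in Section 5. Reduction to a single gap is familiar from Remez-type problems, see \cite{TY}. Here it has to be done at fixed capacity and with both outer bands kept, which is the purpose of Lemmas \ref{Lconv} and \ref{Lthree}.

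\section{Preliminaries}

From now on we rescale $H$ so that $c=1$. We call a set \emph{admissible} if it is a finite union of nondegenerate closed intervals with convex hull $[-1,1]$. We use the following standard facts. For 1) and 2) see \cite[Chapter 5]{Si}, and for 3) see \cite{KaK,KK,EY}.

\medskip
\no 1) The spectrum of $H$ is $D^{-1}([-2,2])$, where $D$ is the discriminant. Let $\cD$ be the set of discriminants of normalised matrices with $c=1$ and given $q$ and $A$. It consists exactly of the real polynomials $D=A^{-q}\lambda^q+\cdots$ such that
\begin{equation}\label{class}
D(\pm1)=2(\pm1)^q,\qquad(-1)^{q-n}D(\xi_n)\ge2,\quad n=1,\dots,q-1,
\end{equation}
for some $-1<\xi_1<\dots<\xi_{q-1}<1$. One may take for $\xi_n$ the critical points of $D$, and then $\gamma_n$ is open if and only if $|D(\xi_n)|>2$.

\medskip
\no 2) For an admissible $E$, let $\mu_E$ be the equilibrium measure, $G_E$ the Green function of $\overline\C\setminus E$, and $v_E=G_E(\cdot,\infty)$. Then
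\[
v_E(\lambda)=\ln|2\lambda|+Q(E)+o(1),\quad\lambda\to\infty,
\qquad Q(E)=-\ln(2\capa E).
\]
If $E$ is the spectrum of $H$, then $v_E$ is the Lyapunov exponent, $Q(E)=Q_0$, and $\mu_E(\sigma_n)=1/q$. For admissible $E\subset F$, the Riesz representation gives
\begin{equation}\label{Riesz}
v_E-v_F=\int_{F\setminus E}G_E(\cdot,t)\,d\mu_F(t),\qquad
Q(E)-Q(F)=\int_{F\setminus E}v_E\,d\mu_F .
\end{equation}
We write $\mu_0=\mu_{[-1,1]}$. The case $F=[-1,1]$ is the first trace formula of \cite{KK}:
\begin{equation}\label{trace}
Q(E)=\frac1\pi\int_{-1}^1\frac{v_E(\lambda)\,d\lambda}{\sqrt{1-\lambda^2}}
=\frac1\pi\int_0^\pi v_E(-\cos x)\,dx .
\end{equation}
Further, $2\partial v_E/\partial\lambda=P/\sqrt R$. Here $R$ and $P$ are monic polynomials; the zeros of $R$ are the endpoints of the components of $E$, and $P$ has one zero in each gap and no others. Both $P$ and $Q$ depend smoothly on the endpoints. Near an endpoint $e$, on the gap and on the band respectively,
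\begin{equation}\label{mass}
v_E(\lambda)^2\sim4m_e|\lambda-e|,\qquad
\frac{d\mu_E}{d\lambda}\sim\frac1\pi\sqrt{\frac{m_e}{|\lambda-e|}},\qquad
m_e=m_e(E)=\frac{P(e)^2}{|R'(e)|}.
\end{equation}
By (\ref{Riesz}), moving $e$ a distance $\eta$ into the gap lowers $Q$ by $m_e\eta+o(\eta)$.

\medskip
\no 3) Let $k(z)$ be the quasimomentum of an admissible $E$, so that $\operatorname{Im}k(z)=v_E(-\cos z)$ in the upper half-plane and $k(0)=0$. The formula $f_E(e^{iz})=e^{ik(z)}$ defines a conformal mapping of the unit disc with $f_E(0)=0$ and $f_E'(0)=e^{-Q(E)}$. Its image is the disc with a pair of radial slits $e^{\pm iu}[e^{-h},1)$ removed for each gap. Here $h$ is the maximum of $v_E$ on the gap, and $u/\pi$ is the mass of $\mu_E$ to the left of it. Inside the bands, $|f_E'(e^{ix})|=(d\mu_E/d\mu_0)(-\cos x)$.

\medskip
\no 4) An admissible set with one gap is determined by a modulus $\kappa\in(0,1)$ and the equilibrium measure $\nu$ of its right component. Its endpoints are given by (\ref{Z}), and $e^Q$ by the product in (\ref{kappa}), with $1/q$ replaced by $\nu$. These are Akhiezer's formulas \cite{Ak} (see also \cite[Section 4]{DK}), with the theta functions written as products. In particular, $Z$ is the only such set with $\nu=1/q$ and $Q=Q_0$.

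\medskip
The first lemma is proved by the classical Chebyshev--Markov method of correcting a polynomial.

\begin{lemma}\label{Louter}{\rm (outer bands)}
The sets $Z$ and $-Z$ are spectra of elements of $\cD$. For any other spectrum of an element of $\cD$,
\[
-\beta<\lambda_1^-,\qquad\lambda_{q-1}^+<\beta .
\]
\end{lemma}

\no{\it Proof.} The set $\cD$ is nonempty by Lemma~\ref{Lext} below. It is bounded, as the zeros of its elements lie in $[-1,1]$. It is closed, as the signs in (\ref{class}) prevent the points $\xi_n$ and $\pm1$ from merging in a limit. The number $\lambda_{q-1}^+$ is the largest zero of $D+2$, all of whose zeros are real. Hence it is continuous on $\cD$.

Let $D$ be any maximiser of $\lambda_{q-1}^+$, with critical points $\xi_j$. Suppose that $\gamma_n$ is open for some $n\le q-2$. The polynomial
\[
p(\lambda)=(1-\lambda^2)\prod_{j\le q-2,\ j\ne n}(\lambda-\xi_j)
\]
has degree $q-1$ and is positive on $[\xi_{q-1},1)$. For small $\eta>0$, the polynomial $D-\eta p$ satisfies (\ref{class}) with the same points $\xi_j$. Its value at $\lambda_{q-1}^+$ is less than $-2$, so it takes the value $-2$ further to the right. This contradicts maximality.

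Thus only the last gap can be open, and it is open because $Q_0>0$. By 4), the spectrum of every maximiser is $Z$. The symmetry $D(\lambda)\mapsto(-1)^qD(-\lambda)$ gives the statement about $\lambda_1^-$.
\BBox

\section{The largest total width}

In this section $\Gamma=\sum|\gamma_n|$ and $\varepsilon=1-\delta^2=(2A)^q$. We use the Bernstein--Szeg\H{o} polynomials (see \cite[\S2.6]{Sz})
\[
V=T_q-\delta^2T_{q-2},\qquad W=U_{q-1}-\delta^2U_{q-3},
\]
where $U_n$ are the Chebyshev polynomials of the second kind and $U_{-1}=0$. Both $V$ and $W$ have leading coefficient $2^{q-1}$. Put $\ell_\pm(\lambda)=1+\delta^2\pm2\delta\lambda$. At $\lambda=\cos\theta$ we have $V+iW\sin\theta=e^{iq\theta}(1-\delta^2e^{-2i\theta})$, whence
\begin{equation}\label{Pell}
V^2+(1-\lambda^2)W^2=\ell_+\ell_-=\varepsilon^2+4\delta^2(1-\lambda^2).
\end{equation}

\begin{lemma}\label{Lup}
For $D\in\cD$ we have $\Gamma\le2\delta$. Equality implies $D=D_*=2V/\varepsilon$.
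\end{lemma}

\no{\it Proof.} Let $\Pi_\pm(\lambda)=\prod_{n=1}^{q-1}(\lambda-\lambda_n^\pm)$, closed gaps included. Then
\begin{equation}\label{fact}
A^{2q}(4-D^2)=(1-\lambda^2)\Pi_+\Pi_- .
\end{equation}
Consider
\begin{equation}\label{S}
S=\ell_+\Pi_++\ell_-\Pi_--4A^qW .
\end{equation}
Since $\Pi_+-\Pi_-=-\Gamma\lambda^{q-2}+\cdots$, the degree of $S$ is at most $q-1$, and its coefficient of $\lambda^{q-1}$ is
\begin{equation}\label{coef}
2(1+\delta^2)-2\delta\Gamma-2\varepsilon=2\delta(2\delta-\Gamma).
\end{equation}
Let $y_j$ be the zero of $D$ inside $\sigma_j$. Both $\Pi_+(y_j)$ and $\Pi_-(y_j)$ have the sign $(-1)^{q-j}$, and $\ell_\pm(y_j)>0$. We apply the inequality between the arithmetic and geometric means, then (\ref{fact}), then (\ref{Pell}). At $\lambda=y_j$ this gives
\begin{equation}\label{chain}
(-1)^{q-j}(\ell_+\Pi_++\ell_-\Pi_-)\ge2\sqrt{\ell_+\ell_-\Pi_+\Pi_-}
=4A^q\sqrt{W^2+\frac{V^2}{1-y_j^2}}\ge4A^q|W| .
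\end{equation}
Hence $(-1)^{q-j}S(y_j)\ge0$. By Lagrange interpolation,
\[
2\delta(2\delta-\Gamma)=\sum_{j=1}^q\frac{S(y_j)}{\prod_{i\ne j}(y_j-y_i)},
\]
and every term on the right is nonnegative. If $\Gamma=2\delta$, all $S(y_j)$ vanish, and then (\ref{chain}) forces $V(y_j)=0$ for all $j$. Thus $D$ and $D_*$ have the same zeros and the same leading coefficient.
\BBox

\begin{lemma}\label{Lext}{\rm (the extremal discriminant)}
The polynomial $D_*$ belongs to $\cD$ and has $\Gamma=2\delta$.
\end{lemma}

\no{\it Proof.} We have $(-1)^nV(\cos\frac{\pi n}q)=1-\delta^2\cos\frac{2\pi n}q$. This equals $\varepsilon$ for $n=0,q$ and exceeds $\varepsilon$ for $0<n<q$. So $D_*\in\cD$, and all its gaps are open. From (\ref{Pell}),
\begin{equation}\label{two}
V^2-\varepsilon^2=(1-\lambda^2)(4\delta^2-W^2),\qquad
\varepsilon^2W^2-4\delta^2V^2=\ell_+\ell_-(W^2-4\delta^2).
\end{equation}
By the first identity, the zeros of $W^2-4\delta^2$ are the $2q-2$ distinct points $\lambda_n^\pm$. So both $W-2\delta$ and $W+2\delta$ have only real simple zeros. It follows that the local maxima of $W$ exceed $2\delta$ and its local minima are below $-2\delta$. Counting from the right, we find
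\[
W(\lambda_n^\pm)=\pm(-1)^{q-1-n}2\delta,\qquad V(\lambda_n^\pm)=(-1)^{q-n}\varepsilon .
\]
Therefore $\Pi_\pm$ divides $\varepsilon W\pm2\delta V$. By the second identity in (\ref{two}), the two quotients are multiples of $\ell_+$ and $\ell_-$ in some order. The zero of $\ell_-$ lies in $(1,\infty)$, where $V$ and $W$ are positive, so it is not a zero of $\varepsilon W+2\delta V$. Comparing leading coefficients, we obtain
\[
\varepsilon W\pm2\delta V=2^{q-1}\ell_\pm\Pi_\pm .
\]
Adding these identities gives $S=0$ in (\ref{S}). Now (\ref{coef}) shows that $\Gamma=2\delta$.
\BBox

For $q=2,3,4$, a direct computation shows that the matrices in the first remark after Theorem~\ref{T1} have discriminant $D_*$. For fixed $\delta$, each further entry $1/2$ in (\ref{Hstar}) inserts one more copy of a transfer matrix with trace $2\lambda$ and determinant $1$. By the Cayley--Hamilton theorem, the discriminants obey $D_{q+1}=2\lambda D_q-D_{q-1}$ for $q\ge4$. So does $D_*$, and the remark follows for all $q$.

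\section{Moving the gaps and the bands}

In this section lengths and translations refer to one of the two variables $\lambda$ and $x=\arccos(-\lambda)$. The choice is arbitrary but fixed, and $\|E\|$ denotes the length of $E$ in the chosen variable.

\begin{lemma}\label{Lconv}{\rm (convexity)}
Let $E$ be admissible with $N\ge1$ gaps. Let $E_s$ be obtained by translating the $n$th gap by $s_n$, $n=1,\dots,N$. Then $Q(E_s)$ is strictly convex on the convex set of those $s$ for which the gaps keep their order and all $N+1$ components keep a positive length.
\end{lemma}

\no{\it Proof.} Let $J$ be a bounded open interval, or the complement in $\R$ of a bounded closed one. Denote its endpoints by $e,e'$, and put $w_J(t)=|(t-e)(t-e')|^{1/2}$. The harmonic measure of the domain $(\C\setminus\R)\cup J$ at a point $y\in J$ is
\[
p_J(y,t)\,dt=\frac{w_J(y)\,dt}{\pi\,w_J(t)\,|t-y|},\qquad t\in\R\setminus J .
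\]
We introduce a function $v$, a family of such sets $J$, and a function $\varphi\ge0$ on their union $\Omega$.

\smallskip
(a) In the variable $\lambda$, let $v=v_E$. The family consists of the gaps and $J_0=\R\setminus[-1,1]$. Put $\varphi=0$ on the gaps and $\varphi=v_{[-1,1]}$ on $J_0$.

(b) In the variable $x$, let $v(z)=v_E(-\cos z)$. The family consists of all intervals $\pm g+2\pi j$, where $g\subset(0,\pi)$ is a gap and $j\in\mathbb Z$. Put $\varphi=w_J$ on each $J$.

\smallskip
\no In both cases $v=0$ on $\R\setminus\Omega$, and on $\Omega$ we have
\begin{equation}\label{inteq}
v=\varphi+\cT v,\qquad(\cT u)(y)=\int_{\Omega\setminus J}p_J(y,t)u(t)\,dt,\quad y\in J .
\end{equation}
In case (a) this is the Poisson formula. For a gap we apply it to $v$, which grows only logarithmically, and for $J_0$ to the bounded function $v-v_{[-1,1]}$. In case (b) it is the Poisson formula for the bounded function $v(z)-|\operatorname{Im}\sqrt{(z-e)(z-e')}|$. In that case (\ref{inteq}) is an identity of Kargaev and Korotyaev \cite{KaK}.

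The number $1-(\cT1)(y)$ is the harmonic measure of $\R\setminus\Omega$. It is positive and continuous on $J$, and tends to $1$ at the endpoints of $J$. On $J_0$ it has a positive limit at infinity. Up to periodicity there are finitely many $J$, so $\cT$ has norm less than $1$ in $L^\infty(\Omega)$. Since $\cT v=v-\varphi$ is bounded, iteration of (\ref{inteq}) gives $v=\sum_{j\ge0}\cT^j\varphi$.

Apply this to $E_s$ and substitute into (\ref{trace}). Then $Q(E_s)$ becomes a convergent sum of integrals of nonnegative functions
\[
\rho(y_0)\,p_{J^{0}}(y_0,y_1)\cdots p_{J^{j-1}}(y_{j-1},y_j)\,\varphi(y_j)
\]
over products $J^0\times\dots\times J^j$ in which consecutive factors differ. Here $J^0$ is one of the $N$ gaps, $\pi\rho(y)=(1-y^2)^{-1/2}$ in case (a), and $\pi\rho=1$ in case (b).

Measure each $y_i$ from an endpoint of $J^i$. The domain of integration and the factors $w_{J^i}(y_i)$ and $\varphi(y_j)$ then do not depend on $s$. Each remaining factor is a constant times a product of negative powers of positive affine functions of $s$. Hence each nonzero integrand is logarithmically convex in $s$, and so convex. This proves that $Q(E_s)$ is convex.

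Finally, take $j=1$ and let $J^0$ be the $n$th gap. Let $J^1=J_0$ in case (a) and $J^1=-J^0$ in case (b). The resulting term depends only on $s_n$ and is strictly convex in it. There is such a term for every $n$, so the convexity is strict.
\BBox

Convexity drives the gaps towards the ends of the interval available to them, but it may drive them to different ends. The next lemma deals with that case.

\begin{lemma}\label{Lthree}{\rm (three intervals)}
Let $E=[-1,-\beta]\cup[e_1,e_2]\cup[\beta,1]$, where $-\beta<e_1<e_2<\beta$ and $e_1+e_2\ge0$. Then $m_{e_1}(E)\ge m_{e_2}(E)$.
\end{lemma}

\no{\it Proof.} If $e_1+e_2=0$, equality holds by symmetry. Otherwise, by continuity, there is an $s\in(0,1)$ such that $\phi(\lambda)=(\lambda-s)/(1-s\lambda)$ maps $[e_1,e_2]$ onto a symmetric interval $[-d,d]$. The set $F=\phi(E)$ is admissible.

We begin with a reflection argument. Since $\phi(-\beta)<-\beta$ and $\phi(\beta)<\beta$, the mirror image of $F\cap[-1,0]$ lies in $F$. So $v_F(-\bar\zeta)-v_F(\zeta)$ is bounded and harmonic in $\{\operatorname{Re}\zeta>0\}\setminus F$, with nonnegative boundary values. It is therefore nonnegative, and (\ref{mass}) gives
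\begin{equation}\label{refl}
m_{-d}(F)\ge m_d(F).
\end{equation}

To return to $E$, we compare $v_E$ with $\tilde v=v_F\circ\phi=G_E(\cdot,1/s)$. By 2) of Section 2 and the chain rule, on $\R\setminus E$ we have
\[
\frac{\tilde v'(\lambda)}{v_E'(\lambda)}=\varrho(\lambda):=\frac{P_1(\lambda)}{(1-s\lambda)P(\lambda)}
=\sum_{j=1}^3\frac{c_j}{p_j-\lambda}.
\]
Here $P_1$ is a real quadratic polynomial, $p_1,p_2$ are the zeros of $P$, and $p_3=1/s$.

For real $\tau$, the function $\tilde v-\tau v_E$ vanishes at both ends of each of the two gaps. By Rolle's theorem, $P_1-\tau(1-s\lambda)P$ has two real zeros. This polynomial is nonzero, because $\varrho$ has a pole at $p_3$, and its degree is at most three. So all its zeros are real. Consequently $\operatorname{Im}\varrho$ does not vanish in the upper half-plane, and no two of the $c_j$ have opposite signs. As $\varrho\to+\infty$ for $\lambda\uparrow p_3$, all $c_j$ are nonnegative. It follows that
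\[
r(\lambda)=(p_3-\lambda)\varrho(\lambda)=c_1+c_2+c_3+\sum_{j=1}^2\frac{c_j(p_3-p_j)}{p_j-\lambda}
\]
is nondecreasing on $[e_1,e_2]$.

Let $e$ be $e_1$ or $e_2$. By l'H\^opital's rule, $\varrho(e)$ is the limit of $\tilde v/v_E$ at $e$ along the gap. By (\ref{mass}), this limit is $\bigl(m_{\phi(e)}(F)\phi'(e)/m_e(E)\bigr)^{1/2}$. Since $\phi'(e)=(s^{-2}-1)(p_3-e)^{-2}$, we get
\[
r(e)>0,\qquad m_e(E)=(s^{-2}-1)\,\frac{m_{\phi(e)}(F)}{r(e)^2}.
\]
The lemma now follows from (\ref{refl}) and $r(e_1)\le r(e_2)$.
\BBox

\begin{lemma}\label{Lmerge}{\rm (merging the gaps)}
Let $E\ne[-1,1]$ be admissible, and let the closures of its gaps lie in $(-\beta,\beta)$. If $\|E\|\ge\|Z\|$, then $Q(E)<Q(Z)$.
\end{lemma}

\no{\it Proof.} Translate the $N$ gaps of $E$ within $[-\beta,\beta]$, keeping their order and not letting them overlap. The $N+1$ spacings that they leave in $[-\beta,\beta]$ are nonnegative and have a fixed sum. So the positions form a simplex, and $E$ corresponds to an interior point.

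The function $Q$ is continuous on the closed simplex. Indeed, capacity is continuous under outer and inner approximation of a compact set, and the isolated points left by vanishing spacings do not affect it. By Lemma~\ref{Lconv}, $Q(E)<Q(E')$ for some vertex $E'$. At a vertex only one spacing is nonzero. Apart from finitely many points, therefore,
\[
E'=[-1,-\beta]\cup[e_1,e_2]\cup[\beta,1],\qquad-\beta\le e_1<e_2\le\beta .
\]
After a reflection we may assume that $e_1+e_2\ge0$.

If $e_2<\beta$, translate $[e_1,e_2]$ to the right until $e_2=\beta$. The velocities of the endpoints are $\dot e_i=1$ if the chosen variable is $\lambda$, and $\dot e_i=(1-e_i^2)^{1/2}$ if it is $x$. In both cases $\dot e_1\ge\dot e_2>0$, since $|e_1|\le e_2$. By Lemma~\ref{Lthree},
\[
\dot Q=m_{e_1}\dot e_1-m_{e_2}\dot e_2\ge0 .
\]
We arrive at a set $E''=[-1,-\beta]\cup[e,1]$ with $Q(E'')>Q(E)$ and $\|E''\|=\|E\|\ge\|Z\|$. The last inequality means that $E''\supset-Z$. Hence $Q(E'')\le Q(-Z)=Q(Z)$.
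\BBox

\section{Estimates}

\no{\it Proof of Theorem~\ref{T1} and of (\ref{g1}).}
The upper bound in (\ref{main}) and its case of equality are Lemmas \ref{Lup} and \ref{Lext}.

By Lemma~\ref{Louter}, the sets $\pm Z$ occur as spectra. They give equality on the left of (\ref{main}) and in (\ref{g1}). Any other spectrum $E$ has the closures of its gaps in $(-\beta,\beta)$, and $Q(E)=Q_0=Q(Z)$. Lemma~\ref{Lmerge} then shows that $\|E\|<\|Z\|$ in either variable. So both lower bounds hold strictly for $E$.

It remains to obtain the intermediate values. Fix $A$. Up to an additive constant, $H$ is described by the numbers $\ln(a_n/A)$ and $b_n$, each family having sum zero. This is a point of $\R^{2q-2}$. The top of the spectrum is the supremum of $\langle H\psi,\psi\rangle$ over unit vectors with nonnegative entries, so it is a convex function of this point. The same is true of minus the bottom, which is the top for the matrix with diagonal $-b_n$. Hence half the diameter of the spectrum is a convex function. It equals $2A<1$ at the origin. It tends to infinity at infinity, being at least $\max a_n$ and at least $(\max b_n-\min b_n)/2$. The set where it equals $1$ is thus the boundary of a convex body of dimension at least two, and is connected. The total width of the gaps is continuous on this set, so it takes every value between its extremes.
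\BBox

\no{\it Proof of (\ref{h}).}
Let $\mathcal R(h,u)$ be the conformal radius at $0$ of the unit disc with the two slits $e^{\pm iu}[e^{-h},1)$ removed. It is strictly decreasing in $h$, and $\mathcal R(h,u)=\mathcal R(h,\pi-u)$. In the image of $f_E$, where $E$ is the spectrum, keep only the longest pair of slits. By 3) of Section 2,
\[
\mathcal R(h_Z,\pi/q)=2A\le\mathcal R(h_+,u)\quad\text{for some }u\in[\pi/q,\pi/2].
\]
If $u>\pi/q$, the line $e^{i\pi/q}\R$ separates the two slits. Polarisation with respect to this line replaces the slit at angle $u$ by its mirror image at angle $2\pi/q-u$. The slits then make an angle $2\pi/q$ with each other. Polarisation with respect to a line through $0$ does not decrease the conformal radius at $0$ \cite{Du}. So $\mathcal R(h_+,u)\le\mathcal R(h_+,\pi/q)$, and $h_+\le h_Z$.

The disc with the single slit $[e^{-h},1)$ has conformal radius $\cosh^{-2}(h/2)$. Hence $2A<\cosh^{-2}(h_Z/2)$, which is the second inequality in (\ref{h}).
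\BBox

We turn to (\ref{g2}). Put $\Phi(t)=-\ln\cos t$. The set $[-1,-\sin t]\cup[\sin t,1]$ has capacity $\frac12\cos t$. By Lemma~\ref{Lconv} and symmetry, any gap $\gamma$ of angular width $2t$ therefore satisfies
\begin{equation}\label{onegap}
Q([-1,1]\setminus\gamma)\ge\Phi(t),
\end{equation}
with equality only for $\gamma=-\gamma$. Inequality (\ref{onegap}) is the two-interval case of \cite[Theorem 3]{DK}. We need a stronger version for the case where other gaps are already open.

\begin{lemma}\label{Lopen}{\rm (opening a gap)}
Let $F$ be admissible. Let $\gamma$ be an open interval of angular width $2t$ whose closure lies in the interior of $F$. Then
\[
Q(F\setminus\gamma)\ge Q(F)+e^{Q(F)}\Phi(t).
\]
\end{lemma}

\no{\it Proof.} Inside the bands of $F$ we have
\begin{equation}\label{dens}
d\mu_F/d\mu_0\ge e^{Q(F)/2}.
\end{equation}
This is a known boundary estimate for bounded univalent functions (cf.\ \cite{PV}), and we recall its proof. Put $f(\zeta)=f_F(e^{ix}\zeta)/f_F(e^{ix})$, where $-\cos x$ is inside a band. Koebe's growth theorem for the univalent function $f/(1-f)^2$ gives
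\[
\frac{|f(r)|}{|1-f(r)|^2}\le\frac{e^{-Q(F)}r}{(1-r)^2},\qquad0<r<1 .
\]
Letting $r\to1$, we get $|f_F'(e^{ix})|^2\ge e^{Q(F)}$, which is (\ref{dens}).

Let $E=F\setminus\gamma$ and $E_0=[-1,1]\setminus\gamma$. Then $G_E\ge G_{E_0}$. Applying both formulas (\ref{Riesz}) to $E\subset F$ and to $E_0\subset[-1,1]$, we find
\[
Q(E)-Q(F)=\iint_{\gamma\times\gamma}G_E\,d\mu_F\,d\mu_F
\ge e^{Q(F)}\iint_{\gamma\times\gamma}G_{E_0}\,d\mu_0\,d\mu_0=e^{Q(F)}Q(E_0).
\]
Now use (\ref{onegap}).
\BBox

\begin{lemma}\label{Lcos}
If $0<t\le s$ and $s+t<\pi/2$, then
$\Phi(\sqrt{s^2+t^2})<\Phi(s)+\Phi(t)/\cos s$.
\end{lemma}

\no{\it Proof.} With $\tau_j=(j-\frac12)\pi$ we have $\cos s=\prod_{j\ge1}(1-s^2/\tau_j^2)$, $\sum\tau_j^{-2}=\frac12$ and $\sum\tau_j^{-4}=\frac16$. Put $X_j=s^2/\tau_j^2$ and $Y_j=t^2/\tau_j^2$. Then $X_1+3Y_1\le(s+t)^2/\tau_1^2<1$, so $1-X_j-Y_j>\frac23(1-X_1)$ for all $j$. Therefore
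\[
\Phi(\sqrt{s^2+t^2})-\Phi(s)-\Phi(t)
=\sum_j\ln\Bigl(1+\frac{X_jY_j}{1-X_j-Y_j}\Bigr)<\frac{s^2t^2}{4(1-X_1)} .
\]
On the other hand, $\Phi(t)\ge t^2/2$ and
\[
\frac1{\cos s}-1\ge\frac{1+\sum_{j\ge2}X_j}{1-X_1}-1=\frac{s^2}{2(1-X_1)} .
\]
Multiplying the last two inequalities completes the proof.
\BBox

\no{\it Proof of (\ref{g2}).}
Let $2t_1\ge\dots\ge2t_N>0$ be the angular widths of the open gaps, and put $s_j=(t_1^2+\dots+t_j^2)^{1/2}$. Let $F_j$ be $[-1,1]$ with the first $j$ of these gaps removed. By (\ref{onegap}), $Q(F_1)\ge\Phi(s_1)$. For $j<N$ we have $t_{j+1}\le s_j$ and $s_j+t_{j+1}\le\sum t_i<\pi/2$. If $Q(F_j)\ge\Phi(s_j)$, Lemmas \ref{Lopen} and \ref{Lcos} therefore give
\[
Q(F_{j+1})\ge\Phi(s_j)+\frac{\Phi(t_{j+1})}{\cos s_j}>\Phi(s_{j+1}).
\]
By induction $Q_0\ge\Phi(s_N)$, that is, $2A\le\cos s_N$. This is (\ref{g2}).

Equality holds exactly when $N=1$ and the gap is symmetric. Each component then has equilibrium measure $1/2$, so $q$ is even. Conversely, for even $q$ this spectrum is realised by $b_n\equiv0$ and $a_n=\frac12\bigl(1+(-1)^n\sqrt{1-4A^2}\bigr)$. Theorem~\ref{T2} is proved.
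\BBox

\no{\bf Remark:} Theorem 1.1 of \cite{KK} states that $M<c^2(\frac12+Q_0)$, where $M=\frac1q\sum_{n=1}^q(b_n^2+2a_n^2)$. This too has a sharp form, which is elementary. Applying $H$ to long truncations of the sequences $(\pm1)^n$ gives $c^2\ge\frac1q\sum(b_n\pm(a_{n-1}+a_n))^2$. Average over the two signs and use $\frac1q\sum a_{n-1}a_n\ge A^2$. The result is
\[
M\le c^2-2A^2=c^2\bigl(1-\tfrac12e^{-2Q_0}\bigr)<c^2\bigl(\tfrac12+Q_0\bigr),
\]
and the first inequality is an equality for normalised matrices of period two.

\begin{thebibliography}{99}

\bibitem{Ak} N.~I.~Akhiezer, \"Uber einige Funktionen, welche in zwei gegebenen Intervallen am wenigsten von Null abweichen, I, II. Bull. Acad. Sci. URSS (1932), 1163--1202; (1933), 309--344.

\bibitem{DS} P.~Deift, B.~Simon, Almost periodic Schr\"odinger operators, III. Comm. Math. Phys. 90 (1983), 389--411.

\bibitem{Du} V.~N.~Dubinin, Symmetrization in the geometric theory of functions of a complex variable. Russian Math. Surveys 49:1 (1994), 1--79.

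\bibitem{DK} V.~N.~Dubinin, D.~Karp, Two-sided bounds for the logarithmic capacity of multiple intervals. arXiv:0905.3283.

\bibitem{EY} A.~Eremenko, P.~Yuditskii, Comb functions. arXiv:1109.1464.

\bibitem{Go} L.~Golinskii, On stability in the Borg--Hochstadt theorem for periodic Jacobi matrices. arXiv:1704.03679.

\bibitem{Ha} B.~Hatino\u{g}lu, Spectral bounds for periodic Jacobi matrices. arXiv:2311.15136.

\bibitem{KaK} P.~Kargaev, E.~Korotyaev, Effective masses and conformal mappings. Comm. Math. Phys. 169 (1995), 597--625.

\bibitem{KK} E.~Korotyaev, I.~V.~Krasovsky, Spectral estimates for periodic Jacobi matrices. Comm. Math. Phys. 234 (2003), 517--532; arXiv:math/0205319.

\bibitem{Ku} A.~A.~Kutsenko, A note on sharp spectral estimates for periodic Jacobi matrices. arXiv:1810.06948.

\bibitem{Last} Y.~Last, On the measure of gaps and spectra for discrete 1D Schr\"odinger operators. Comm. Math. Phys. 149 (1992), 347--360.

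\bibitem{PV} Ch.~Pommerenke, A.~Vasil'ev, Angular derivatives of bounded univalent functions and extremal partitions of the unit disk. Pacific J. Math. 206 (2002), 425--450.

\bibitem{Si} B.~Simon, Szeg\H{o}'s Theorem and Its Descendants. Princeton University Press, 2011.

\bibitem{Sz} G.~Szeg\H{o}, Orthogonal Polynomials, 4th ed. Amer. Math. Soc., 1975.

\bibitem{TY} S.~Tikhonov, P.~Yuditskii, Sharp Remez inequality. Constr. Approx. 52 (2020); arXiv:1809.09726.

\end{thebibliography}

\end{document}
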